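# Extraspecial centralizers at odd primes: a uniform characterisation of Fi₂₂, ²E₆(2) and four related groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a subgroup of odd prime order $p$ in a finite group $G$, and let $H=C_G(Z)$. Suppose that $Q=F^*(H)$ is extraspecial of order at least $p^7$ and that $Z$ is not weakly closed in a Sylow $p$-subgroup. Parker, Salarian and Stroth identified $G$ when $|Q|=3^7$ and $O_2(H/Q)$ has one of two prescribed forms. We assume only that $F^*(H/Q)$ is a $p'$-group, which holds whenever $H$ is soluble. Without the classification of finite simple groups, we prove that $p=3$, that $|Q|$ is $3^7$ or $3^9$, and that $G$ is almost simple. Moreover, either its socle is $\mathrm{Fi}_{22}$, ${}^2E_6(2)$, $\mathrm{Fi}_{23}$ or the Baby Monster, or $H/Q$ has one of two explicit shapes. Using the classification, we show that these two shapes give $\Omega_7(3)$ and $\mathrm P\Omega_8^+(3)$.

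## 1. Introduction

All groups are finite. Throughout, $p$ is an odd prime, $Z\le G$ has order $p$, and
$$H=C_G(Z),\qquad Q=F^*(H),\qquad \bar H=H/Q,\qquad S\in\mathrm{Syl}_p(H).$$
Weak closure is always taken with respect to $G$. We write $\mathbb B$ for the Baby Monster.

### Previous results

The best previous characterisations of $\mathrm{Fi}_{22}=\mathrm M(22)$, ${}^2E_6(2)$, $\mathrm{Fi}_{23}$ and $\mathbb B$ by such a centralizer are the following. Neither uses the classification of finite simple groups (CFSG).

**Theorem PSS** (Parker–Salarian–Stroth [PSS, Theorems 1.3, 1.4]). *Suppose that $Q$ is extraspecial of order $3^7$ and $Z$ is not weakly closed in $S$.*

* *If $O_2(\bar H)\cong \mathrm Q_8^3=\mathrm Q_8\times \mathrm Q_8\times \mathrm Q_8$, then $F^*(G)\cong{}^2E_6(2)$.*
* *If $O_2(\bar H)$ acts on $Q/Z$ as a subgroup of order $2^7$ of $\mathrm Q_8^3$ containing $Z(\mathrm Q_8^3)$, then $F^*(G)\cong \mathrm{Fi}_{22}$.*

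**Theorem PS** (Parker–Stroth [PS, Theorems 1.3, 1.4]). *Suppose that $Q\cong 3^{1+8}_+$, that $F^*(\bar H)\cong 2^{1+6}_-$, and that $Z$ is not weakly closed in $S$.*

* *If $\bar H/F^*(\bar H)\cong\Omega_6^-(2)$, then $G\cong\mathbb B$.*
* *If $\bar H/F^*(\bar H)$ is isomorphic to the centralizer $3^{1+2}_+{:}\mathrm{SL}_2(3)$ of a $3$-central element of $\Omega_6^-(2)$, then $G\cong\mathrm{Fi}_{23}$.*

These theorems prescribe the prime, the order of $Q$ and the group $O_2(\bar H)$. They were designed for the work in [PPSS], where a subgroup of Lie type containing $S$ is given in advance. More recently, Gautam [Ga] classified the saturated fusion systems $\mathcal F$ with $O_3(\mathcal F)=1$ on the Sylow $3$-subgroups of the six simple groups considered here. There the isomorphism type of $S$ is prescribed.

### New results

We prescribe none of these data.

**Hypothesis.**

* **(H1)** $Q$ is extraspecial of order $p^{1+2n}$, with $n\ge3$.
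* **(H2)** $F^*(\bar H)$ is a $p'$-group.
* **(H3)** $Z$ is not weakly closed in $S$.

Given (H1), condition (H2) is automatic if $H$ is $p$-soluble. The hypotheses of both theorems above imply ours: in Theorem PSS the group $\bar H$ embeds in the soluble group $\mathrm{Sp}_2(3)\wr\mathrm{Sym}(3)$ [PSS, Lemma 4.2].

**Theorem A** (without CFSG). *Assume (H1)–(H3). Then $p=3$, $n\in\{3,4\}$, $Q$ has exponent $3$, $Z$ is not weakly closed in $Q$, and $G$ is almost simple. The group $K=O_{3'}(\bar H)$ is a $2$-group, and one of the following holds.*

1. *$n=3$, $|K|=2^9$ and $F^*(G)\cong{}^2E_6(2)$.*
2. *$n=3$, $|K|=2^7$ and $F^*(G)\cong\mathrm{Fi}_{22}$.*
3. *$n=3$, $K\cong \mathrm Q_8\times 2^2$, and $\bar H$ has a subgroup $\mathrm{SL}_2(3)\times\mathrm{Alt}(4)$ of index at most $2$.*
4. *$n=4$, $K\cong2^{1+6}_-$, and $G\cong\mathrm{Fi}_{23}$ or $\mathbb B$.*
5. *$n=4$, $K\cong2^{1+6}_-$, and $\bar H$ has a normal subgroup $\mathrm{SL}_2(3)\circ\mathrm{SL}_2(3)\circ\mathrm{SL}_2(3)$ with quotient a subgroup of $\mathrm{Sym}(4)$.*

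For example, the structural assumptions on $O_2(\bar H)$ in Theorem PSS can be replaced by the assumption that $H$ is soluble of order divisible by $2^7$. The conclusion is still that $F^*(G)$ is $\mathrm{Fi}_{22}$ or ${}^2E_6(2)$.

**Theorem B** (using CFSG). *In case 3, $F^*(G)\cong\Omega_7(3)$. In case 5, $F^*(G)\cong\mathrm P\Omega_8^+(3)$. Hence (H1)–(H3) imply that $F^*(G)$ is one of*
$$\Omega_7(3),\quad \mathrm{Fi}_{22},\quad {}^2E_6(2),\quad \mathrm P\Omega_8^+(3),\quad \mathrm{Fi}_{23},\quad \mathbb B .$$

All six groups occur [At]. The bound $n\ge3$ is sharp. With $n=2$ and $H$ soluble, the group $\mathrm{HN}$ is an example with $p=5$, and $\mathrm U_6(2)$ is an example with $p=3$ in which $Z$ is weakly closed in $Q$. Condition (H2) cannot be dropped, since $\mathrm{PSp}_{2n+2}(p)$ satisfies (H1) and (H3) for every $n\ge3$ and every odd $p$.

The new work is the local analysis in Sections 3 and 4. Theorems PSS and PS are quoted only afterwards, to name $G$ in cases 1, 2 and 4. CFSG is used only in Section 6. The division according to whether $Z$ is weakly closed in $Q$, and the use of $\langle Q,Q^g\rangle$ and $Q\cap Q^g$, come from the theory for $p=2$ [A2, T]; they are also used in [PSS, §4].

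## 2. Preliminaries

Assume (H1)–(H3) from now on. Then $Z=Z(Q)=C_G(Q)=Z(S)$, so $S\in\mathrm{Syl}_p(G)$. Commutation makes $V=Q/Z$ a symplectic space of dimension $2n$ over $\mathbb F_p$, and $\bar H\le\mathrm{Sp}(V)$. Put $K=O_{p'}(\bar H)$. By (H2),
$$C_{\bar H}(K)\le K .$$
Let $\mathcal Z$ be the set of $G$-conjugates of $Z$. For $X\in\mathcal Z$ put $H_X=C_G(X)$, $Q_X=F^*(H_X)$ and $V_X=Q_X/X$.

We use standard facts on coprime action [KS, Chapter 8] freely, together with the next two results.

**Lemma 2.1** (Hall–Higman; see [Go, Theorem 11.1.1]). *Let $b$ be an element of order $p$ that normalizes but does not centralize a $p'$-group $R$. Let $W$ be an $\mathbb F_p[R\langle b\rangle]$-module on which $R$ is faithful. Then the minimal polynomial of $b$ on $W$ has degree at least $p-1$.*

**Lemma 2.2** ([A1, (24.7)]). *Let a group $A$ of odd order act on a $2$-group $R=[R,A]\neq1$ and centralize every characteristic abelian subgroup of $R$. Then $R'=\Phi(R)=Z(R)=C_R(A)$, and this group is elementary abelian.*

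Recall also that if $R\le \mathrm{Sp}(V)$ is extraspecial of order $2^{1+2s}$ with centre $\langle-1\rangle$, then $2^s$ divides $\dim V$.

**Lemma 2.3.** *Let $B\le\bar H$ be an elementary abelian $p$-group and $1\ne b\in B$. There is a decomposition $B=B_0\times\langle b\rangle$ such that the minimal polynomial of $b$ on $C_V(B_0)$ has degree at least $p-1$. In particular, $b$ acts nontrivially on $C_V(B_0)$.*

*Proof.* The groups $C_K(B_0)$ with $|B:B_0|=p$ generate $K$, so $b$ fails to centralize one of them. For this $B_0$ we have $b\notin B_0$. By Thompson's $P\times Q$ lemma, $C_K(B_0)$ is faithful on $C_V(B_0)$. Apply Lemma 2.1. ∎

**Unipotent elements.** Let $g\in\bar H$ have order $p$, and put $\nu=g-1$. Then $C_V(g)=[V,g]^\perp$, so
$$I(g)=C_V(g)\cap[V,g]\ne0$$
is the radical of $C_V(g)$. Define a bilinear form on $I(g)$ by
$$f_g(u\nu,v\nu)=(u\nu,v)\qquad(u,v\in\ker\nu^2).$$
It is well defined and invariant under $C_{\bar H}(g)$. Expanding $(ug,vg)=(u,v)$ shows that it is symmetric. Its radical is $I(g)\cap V\nu^2$, so its rank is the number $\beta$ of Jordan blocks of $g$ of size $2$.

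If $p=3$, let $\alpha$ and $\gamma$ be the numbers of blocks of sizes $1$ and $3$. Both are even because $g$ is symplectic. The maximal totally isotropic subspaces of $C_V(g)$ then have dimension
$$\alpha/2+\beta+\gamma=n-\gamma/2. \tag{1}$$

**Lemma 2.4.** *For $g\in\bar H$ of order $p$, some maximal totally isotropic subspace of $C_V(g)$ has elementary abelian preimage in $Q$.*

*Proof.* The $p$th power map induces an $\bar H$-invariant linear map $V\to Z$. It has the form $v\mapsto(v,e)$ with $e\in C_V(\bar H)$. Choose a maximal totally isotropic subspace of $C_V(g)$ containing $e$. ∎

## 3. $Z$ is not weakly closed in $Q$

**Proposition 3.1.** *$Z$ is not weakly closed in $Q$.*

Throughout this section suppose the contrary. Thus each $X\in\mathcal Z$ is the only member of $\mathcal Z$ contained in $Q_X$.

A *pair* is an ordered pair $(X,Y)$ of distinct commuting members of $\mathcal Z$. Pairs exist by (H3). Given a pair, write $X=\langle x\rangle$, $Y=\langle y\rangle$ and
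$$C_{XY}=C_{Q_X}(Y),\qquad D_{XY}=Q_X\cap Q_Y .$$
Then $D_{XY}\le C_{XY}$ and $D_{XY}\cap X=1$, so $D_{XY}$ is elementary abelian. Also
$$[D_{XY},C_{XY}]\le X\cap Q_Y=1 .$$
Let $\tilde C_{XY}$ be the preimage of $C_{V_X}(y)$ in $Q_X$. It contains $C_{XY}$ with index at most $p$. The element $y$ acts nontrivially on $V_X$. The symbols $I(y),f_y,\alpha,\beta,\gamma$ attached to the pair refer to this action.

**Lemma 3.2.** *Let $(X,Y)$ be a pair with $D=D_{XY}\ne1$.*

* *(a) $C_{XY}=\tilde C_{XY}$.*
* *(b) $DX/X$ is an anisotropic subspace of $(I(y),f_y)$. Hence $|D|\le p^{\min(2,\beta)}$.*
* *(c) If $p\ge5$, then $XY$ contains fewer than $p$ members of $\mathcal Z$.*

*Proof.* Let $1\ne d\in D$. Regard the elementary abelian group $\Pi=\langle x,y,d\rangle$ of order $p^3$ as a projective plane. Call a point *marked* if it belongs to $\mathcal Z$. For a marked point $W$, the subspace $\ell_W=\Pi\cap Q_W$ contains no other marked point. We have $\ell_X=X\langle d\rangle$ and $\ell_Y=Y\langle d\rangle$.

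Two kinds of element $q\in Q_X$ normalize $\Pi$ and move $Y$:

* (I) elements of $\tilde C_{XY}\setminus C_{XY}$;
* (II) elements with $[q,y]\in dX$. These move $Y$ off the line $XY$.

Since $[V_X,y]=C_{V_X}(y)^\perp$, elements of kind (II) exist exactly when $d$ centralizes $\tilde C_{XY}$. As $d$ centralizes $C_{XY}$, at least one kind exists. So $N_G(\Pi)$ moves $Y$. By symmetry,
$$N_G(\Pi)\text{ does not fix }X. \tag{2}$$

*Step 1: no element $q$ of either kind centralizes $d$.* Suppose that $q$ does. If $q$ is of kind (I), then $d$ centralizes $\tilde C_{XY}=C_{XY}\langle q\rangle$. So in either case an element of kind (II) exists, and some marked point lies off $XY$.

For each of the $p+1$ points $W\in\{X,Y,Y^q,\dots,Y^{q^{p-1}}\}$ we have $d\in Q_W$. The lines $W\langle d\rangle$ therefore contain one marked point each. They are distinct, so they cover $\Pi$. Hence these $p+1$ points are all the marked points.

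Since $q$ centralizes $[y,q]\in\ell_X$, the points $Y^{q^k}$ are collinear. Their line does not contain $X$, for otherwise all marked points would lie on $XY$. It is the only line with at least three marked points, and $X$ is the only marked point off it. This contradicts (2).

*Step 2: there is no element of kind (I).* Suppose that $q$ is one. Then every point of $XY$ is marked. As $[\Pi,q]=X$, the group $C_\Pi(q)$ is a line through $X$. It meets $\ell_Y$ in a point $E\neq Y$, which is unmarked. By Step 1, $E\ne\langle d\rangle$, so $E$ is not on $\ell_X$.

For each of the $p$ points $W\ne X$ of $XY$ we have $\ell_W=WE$. These lines and $XE$ cover $\Pi$, so every marked point lies on $XY$ or on $XE$. Consequently $XY$ is the only line all of whose points are marked. Thus $N_G(\Pi)$ fixes $XY$ and permutes the $p+1$ lines $\ell_W$ with $W\le XY$. All of them except $\ell_X$ pass through $E$. Since $p\ge3$, the group $N_G(\Pi)$ fixes $E$, hence $\ell_X$, hence $X$. This contradicts (2) and proves (a).

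By (a), there is an element $q$ of kind (II). So $dX\in I(y)$, and $f_y(dX,dX)=(dX,qX)\ne0$ by Step 1. An anisotropic subspace over $\mathbb F_p$ has dimension at most $2$ and meets the radical trivially. This proves (b).

For (c), note that the lines $(XY)^{q^k}$, $0\le k<p$, are distinct lines through $X$. For $k=1,2,3$ they meet $\ell_Y$ in distinct points $P_k\ne Y$, which are unmarked. If $XY$ had at most one unmarked point, we would have $P_1^q=P_2$ and $P_2^q=P_3$. Then $q$ would fix $\ell_Y$ and hence $Y$, which is false. ∎

**Lemma 3.3.** *Let $(X,Y)$ be a pair, and let $B$ be elementary abelian with $X\le B\le C_{XY}$.*

* *(a) There are a decomposition $B=B_0\times X$ with $B\cap D_{XY}\le B_0$ and an element $q\in Q_Y$ such that $(X,X^q)$ is a pair, $C_{B_0}(q)\le D_{XX^q}$, and $|C_{B_0}(q)|\ge|B|/p^2$.*
* *(b) If $p\ge5$, then $B=X$.*

*Proof.* Apply Lemma 2.3 to the images of $B$ and $x$ in $H_Y/Q_Y$. We obtain $B=B_0\times X$ with $B\cap D_{XY}\le B_0$, such that $x$ has minimal polynomial of degree at least $p-1$ on $R/Y:=C_{V_Y}(B_0)$.

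We use the following observation. If $X$ normalizes but does not centralize a $p$-group $T$, then $(X,X^q)$ is a pair for some $q\in T$. Indeed, take $q\in T$ normalizing the proper subgroup $C_{TX}(X)$ of $TX$ but not lying in it.

(a) Apply the observation with $T=R$. The map $b\mapsto[q,b]$ is a homomorphism $B_0\to Y$. Its kernel $C_{B_0}(q)$ has index at most $p$ and lies in $Q_X\cap Q_X^q$.

(b) As $p-1>2$, we may take $T=[R,X]Y$. Since $[B_0,R,X]=[X,B_0,R]=1$, the three subgroups lemma gives $[T,B_0]=1$. Hence $B_0\le D_{XX^q}$.

Put $c=[x,q]\in Q_Y$. Then $cY\in C_{V_Y}(x)$ and $qY\in[V_Y,x]$, so $[c,q]=1$. Therefore $x^{q^k}=xc^k$ for all $k$, and $XX^q$ contains at least $p$ members of $\mathcal Z$. By Lemma 3.2(c), $D_{XX^q}=1$. So $B_0=1$. ∎

### Proof of Proposition 3.1 for $p\ge5$

Take a pair $(Z,Y)$. Let $E\le\tilde C_{ZY}$ be the elementary abelian group given by Lemma 2.4 for $\bar y$. By Lemma 3.3(b), $E\cap C_{ZY}=Z$. Thus $|E|=p^2$, and $E$ induces on $ZY$ the group of transvections with centre $Z$. The same applies to $(Y,Z)$, so the group induced by $N_G(ZY)$ on $ZY$ contains $\mathrm{SL}_2(p)$. In particular, some $h\in N_G(Z)\cap N_G(Y)$ induces an automorphism of order $p-1$ on $Y$.

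The space $C_V(y)$ has nonzero radical and a maximal totally isotropic subspace of dimension $1$. So it has dimension $1$. Hence $y$ has a single Jordan block on $V$, and $2n\le p-1$.

Let $N\le K$ be abelian and $y$-invariant. Over $\overline{\mathbb F}_p$ it has fewer than $p$ common eigenspaces, so $y$ fixes each of them. Since $y$ has one Jordan block, there is only one eigenspace. Thus $N\le\langle-1\rangle$.

Applying this to the centres of $y$-invariant Sylow subgroups shows that $K$ is a $2$-group. By Lemma 2.2, $R=[K,\bar y]\ne1$ is extraspecial with centre $\langle-1\rangle$, say of order $2^{1+2s}$. The element $h$ normalizes $R$ and $\langle\bar y\rangle$. Hence all $p-1$ primitive $p$th roots of unity are eigenvalues of $y$ on $R/Z(R)$. Therefore
$$2^s\le 2n\le p-1\le 2s .$$
This forces $s\le2$ and $n\le2$, a contradiction. ∎

### Proof of Proposition 3.1 for $p=3$

Call a pair *large* if $|D_{XY}|=9$. This condition is symmetric in $X$ and $Y$.

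*Step 1: large pairs exist, $n=3$, and every large pair has $\gamma=0$ and $\beta\in\{2,3\}$.*

Let $(X,Y)$ be any pair. By Lemma 2.4 and (1), $\tilde C_{XY}$ contains an elementary abelian group $E\ge X$ of order $3^{1+n-\gamma/2}$. As $3\gamma\le2n$ and $\gamma$ is even, $|E|\ge3^4$ unless $n=3$ and $\gamma=2$.

In that exceptional case $|E|=3^3$, $\beta=0$ and $C_{V_X}(y)=V_X(1+y+y^2)$. For $q\in Q_X$ put $w=qq^yq^{y^2}$ and $v=qX$. Then $w^y=w^q$, and $w^q=w$ because
$$(v+vy+vy^2,v)=(vy,v)+(v,vy)=0 .$$
So $C_{XY}=\tilde C_{XY}$ in the exceptional case.

Thus $|E\cap C_{XY}|\ge3^3$ in all cases. By Lemma 3.3(a), some pair has $D_{XY}\ne1$. For such a pair, Lemma 3.2 gives $\beta\geq 1$ and $E\le C_{XY}$. In particular $|E|\ge3^4$. A second application of Lemma 3.3(a), with Lemma 3.2(b), gives a large pair.

Now let $(X,Y)$ be large. Again $E\le C_{XY}$, and Lemmas 3.3(a) and 3.2(b) give $|E|\le3^4$. Hence $\alpha/2+\beta+\gamma\le3$. Since $\beta\ge2$ and $\gamma$ is even, $\gamma=0$. Then (1) gives $n=3$.

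*Step 2: if $(X,Y)$ is large with $\beta=3$, then so is $(Y,X)$. Moreover, $C_{YX}/D_{XY}$ is elementary abelian of order $9$ and centralizes $C_{V_X}(y)$.*

Put $D=D_{XY}$. Here $I(y)=C_{V_X}(y)$ is a maximal totally isotropic subspace of $V_X$, and $f_y$ is nondegenerate. The $3$-group $C_{YX}$ preserves $f_y$ and centralizes the nondegenerate hyperplane $DX/X$ of $I(y)$. So it centralizes $I(y)$.

The centralizer of $I(y)$ in $\mathrm{Sp}(V_X)$ is elementary abelian, and hence so is $C_{YX}/D$. It follows that $[C_{YX},C_{YX}]\le D\cap Y=1$. Thus $C_{V_Y}(x)=C_{YX}/Y$ is totally isotropic. So $(Y,X)$ has $\beta=3$, and $|C_{YX}/D|=9$.

*Step 3: no large pair has $\beta=2$.*

Suppose that $(X,Y)$ does. By Step 2, so does $(Y,X)$. With $D=D_{XY}$, Lemma 3.2(b) gives
$$[V_X,y]=DX/X,\qquad [V_Y,x]=DY/Y .$$
Apply Lemma 3.3(a) to $B=E$, which has order $3^4$ and contains $DX$. We get $B_0\ge D$ and $q\in Q_Y$.

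Since $x^q\in xDY$, the groups $X^q$ and $Y$ have the same image in $H_X/Q_X$. Lemma 3.2(b) therefore gives $D_{XX^q}\le DX$. So $C_{B_0}(q)\le B_0\cap DX=D$. As $|C_{B_0}(q)|\ge9$, the element $q$ centralizes $D$. But then
$$qY\in[V_Y,x]^\perp=C_{V_Y}(x)=C_{YX}/Y,$$
so $X^q=X$, a contradiction.

*Step 4: the final contradiction.*

Take a large pair $(X,Y)$ and put $D=D_{XY}$. Both $(X,Y)$ and $(Y,X)$ have $\beta=3$. Choose $q\in Q_Y$ such that $c=[x,q]$ spans, modulo $Y$, the $f_x$-orthogonal complement of $DY/Y$ in $[V_Y,x]=C_{YX}/Y$. This complement is nondegenerate. By the definition of $f_x$, we have $[D,q]=1$ and $[c,q]=y^{\pm1}$. Thus
$$x^q=xc,\qquad x^{q^2}=xc^2y^{\pm1}.$$
So $(X,X^q)$ and $(X,X^{q^2})$ are pairs, and they are large because $q$ centralizes $D$.

Let $B\cong3^2$ be the image of $C_{YX}=\langle D,y,c\rangle$ in $H_X/Q_X$. The images of $Y$, $X^q$ and $X^{q^2}$ are three distinct subgroups of order $3$ in $B$. By Step 3, each has a $3$-dimensional fixed space on $V_X$. By Step 2, this fixed space is $C_{V_X}(B)$. This contradicts Lemma 2.3, applied with $b$ generating the fourth subgroup of order $3$. ∎

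## 4. The structure of $\bar H$

By Proposition 3.1 we can fix $Y\in\mathcal Z$ with $Z\ne Y\le Q$.

**Lemma 4.1.** $Z\le Q_Y$.

*Proof.* The group $C_Q(Y)$ contains an extraspecial group of order $p^{2n-1}$ with centre $Z$. If $Z\not\le Q_Y$, this group embeds in $H_Y/Q_Y$. So $\bar H$ has an extraspecial subgroup $E$ of that order.

For some prime $r\neq p$, the group $Z(E)$ acts nontrivially on an $E$-invariant Sylow $r$-subgroup $R$ of $K$. Take an irreducible $E$-constituent of $R/\Phi(R)$ on which $Z(E)$ is nontrivial. It is a faithful $E$-module over the field generated by the image of $Z(E)$, so it has dimension at least $p^{n-1}$ over that field. The field has at least $p+1$ elements. Hence
$$(p+1)^{p^{n-1}}\le|R|\le|\mathrm{Sp}_{2n}(p)|_{p'}<p^{n(n+1)} .$$
So $p^{n-1}<n(n+1)$, which forces $p=n=3$. Then the prime power $|R|\ge2^{18}$ divides $|\mathrm{Sp}_6(3)|_{3'}=2^{10}\cdot5\cdot7\cdot13$, which is impossible. ∎

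Put
$$D=Q\cap Q_Y,\qquad U=D/Z,\qquad A=C_{Q_Y}(Z)Q/Q\le\bar H .$$
From now on, $y$ denotes a vector spanning $YZ/Z\le U$.

**Lemma 4.2.**

* *(a) $A$ is elementary abelian, $[V,A]\le y^\perp$, $[y^\perp,A]\le U$, $[U,A]\le\langle y\rangle$ and $[y,A]=0$.*
* *(b) For $v\in V\setminus y^\perp$, the map $a\mapsto[v,a]+U$ is an isomorphism $A\to y^\perp/U$. Also $y\in[V,a]$ for all $1\ne a\in A$.*
* *(c) $|A|=p^{n-1}$, $\dim[V,A]\ge n$, and $C_V(A)$ is totally isotropic.*
* *(d) $V$ is not an orthogonal direct sum of two nonzero $A$-invariant subspaces.*

*Proof.* We have $\Phi(D)\le Z\cap Y=1$, so $U$ is totally isotropic. Let $m=\dim U\le n$. The group $A\cong C_{Q_Y}(Z)/D$ is elementary abelian of order $p^{2n-1-m}=|y^\perp/U|$, and it fixes $y$. The inclusions $[C_Q(Y),C_{Q_Y}(Z)]\le D$ and $[D,Q_Y]\le Y$ now give (a).

(b) The group $\langle Q,Q_Y\rangle$ normalizes $D$ and induces $\mathrm{SL}_2(p)$ on $YZ$. It is $2$-transitive on the subgroups of order $p$ in $YZ$. So $Q_X\cap Q_{X'}=D$ for any two distinct such subgroups $X,X'$.

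By (a), the map in (b) is a homomorphism. Write $v=qZ$, so that $Y^q\ne Y$. If $a\in C_{Q_Y}(Z)$ and $[q,a]\in D$, then $a^q\in Q_Y\cap Q_{Y^q}=D$, so $a\in D$. The map is thus injective, and it is bijective by comparison of orders. In particular, for $1\ne a\in A$ we have $C_V(a)\le y^\perp$. This is equivalent to $y\in[V,a]$.

(c) Fix $v\notin y^\perp$. The maps $\lambda_a=a-a^{-1}$, for $a\in A$, commute and are skew-adjoint. Hence
$$(v\lambda_a,v\lambda_b)=-(v,v\lambda_a\lambda_b)=(v\lambda_b,v\lambda_a),$$
so these values are $0$. Therefore $\Lambda=\langle y,\,v\lambda_a:a\in A\rangle$ is a totally isotropic subspace of $[V,A]$.

Since $v\lambda_a\equiv2[v,a]\pmod U$, part (b) gives $\dim\Lambda\ge2n-m$. So $m=n=\dim\Lambda$, and $C_V(A)=[V,A]^\perp\le\Lambda$. This proves (c).

(d) Suppose that $V=V_1\perp V_2$ is such a decomposition, and write $y=y_1+y_2$ accordingly. We may assume that $y_1\ne0$. Then $V_1\not\le y^\perp$, and (b) gives $V=V_1+U$. Projecting $U$ onto $V_2$ and using (a), we get $[V_2,A]\le\langle y_2\rangle$.

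By (c), $A$ does not centralize $V_2$, so $y_2\ne0$. By symmetry, $[V_1,A]\le\langle y_1\rangle$. Thus $\dim[V,A]\le2$, contrary to (c). ∎

**Corollary 4.3.** *If $1\ne R\le K$ is $A$-invariant, then $C_V(R)=0$, and $R$ is faithful on every nonzero $RA$-submodule of $V$. The only possible involution in $C_K(A)$ is $-1$. The group $Q$ has exponent $p$.*

*Proof.* Apply Lemma 4.2(d) to $V=[V,R]\perp C_V(R)$. This gives $C_V(R)=0$. Applying this to the kernel of $R$ on a submodule, and to a subgroup of order $2$ of $C_K(A)$, gives the next two assertions. Finally, $K\ne1$ since $A\ne1$. So the vector $e$ in the proof of Lemma 2.4 is $0$. ∎

For a subgroup $A_0$ of index $p$ in $A$, put $K(A_0)=[C_K(A_0),A]$. Let $\mathcal A$ be the set of such $A_0$ with $K(A_0)\ne1$. By coprime action,
$$R:=[K,A]=\langle K(A_0):A_0\in\mathcal A\rangle,\qquad K=RC_K(A).$$
The intersection of the members of $\mathcal A$ centralizes $K$, so it is trivial. In particular,
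$$|\mathcal A|\ge n-1\ge2. \tag{3}$$

**Lemma 4.4.** *We have $p=3$. Let $A_0\in\mathcal A$ and $K_0=K(A_0)$. Then one of the following holds:*

* *$K_0\cong \mathrm Q_8$;*
* *$n=3$, $K_0\cong2^2$, and a generator of $A_0$ has three Jordan blocks of size $2$.*

*Moreover, $R$ is a $2$-group.*

*Proof.* Write $A=A_0\times\langle a\rangle$. Note that $A_0\ne1$ and $K_0=[K_0,a]$.

The space $[V,A_0]$ is a nonzero $K_0A$-submodule contained in $y^\perp$. By Lemma 4.2(a), it is annihilated by $(a-1)^3$. Corollary 4.3 and Lemma 2.1 give $p-1\le3$. So $p=3$.

Suppose that $V$ has a nonzero $K_0A$-submodule of dimension at most $2$. Then $K_0=[K_0,a]$ embeds in $\mathrm{SL}_2(3)$. It is a $3'$-group with an automorphism of order $3$, so $K_0\cong \mathrm Q_8$. We use this observation in both cases below.

*Case $n\ge4$.* Put $W=\bigcap_{1\ne b\in A_0}[V,b]$. This is a $K_0A$-submodule containing $y$. For $v\notin y^\perp$ we have $[V,b]\le\langle[v,b]\rangle+U$. As $A_0$ is noncyclic, Lemma 4.2(b) gives $W\le U$. So $[W,a]\le\langle y\rangle$.

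Choose $k\in K_0$ with $a^k\ne a$, and put $L=K_0\cap\langle a,a^k\rangle$. This group contains $a^{-1}a^k\ne1$ and is $A$-invariant. By Corollary 4.3,
$$W=[W,L]\le[W,a]+[W,a^k]\le\langle y,yk\rangle .$$
Hence $K_0\cong \mathrm Q_8$.

*Case $n=3$.* Write $A_0=\langle b\rangle$. If $b$ has a Jordan block of size $3$, it has two. Then $C_V(b)$ has dimension $2$, and $K_0\cong \mathrm Q_8$.

Otherwise $K_0A$ preserves the nondegenerate symmetric form $f_b$ on $I(b)$, which has dimension $\beta\le3$. The group $K_0$ is faithful on this space, so $a$ acts nontrivially on it. Orthogonal groups over $\mathbb F_3$ in dimension at most $2$ are $2$-groups. So $\beta=3$, and $K_0$ embeds in $\mathrm O_3(3)'\cong\mathrm{Alt}(4)$. Hence $K_0\cong2^2$.

Finally, let $T$ be an $A$-invariant Sylow $2$-subgroup of $K$. Then $C_T(A_0)$ is a Sylow $2$-subgroup of $C_K(A_0)$, so it contains the normal $2$-subgroup $K(A_0)$. Hence $R\le T$. ∎

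**Proposition 4.5.** *One of the following holds.*

* *(i) $n=4$, $K\cong2^{1+6}_-$ and $KA\cong\mathrm{SL}_2(3)\circ\mathrm{SL}_2(3)\circ\mathrm{SL}_2(3)$.*
* *(ii) $n=3$, and $V=V_1\perp V_2\perp V_3$ for $2$-spaces $V_i$ permuted transitively by $A$. With $\hat K=\prod_i O_2(\mathrm{Sp}(V_i))\cong \mathrm Q_8^3$, we have $Z(\hat K)\le K\le\hat K$ and $|K|\in\{2^5,2^7,2^9\}$.*

*If (ii) holds with $|K|=2^5$, then $K\cong \mathrm Q_8\times2^2$, $KA\cong\mathrm{SL}_2(3)\times\mathrm{Alt}(4)$ and $|\bar H:KA|\le2$. In that case and in (i), we have $K=[K,A]$ and $\Phi(K)=\langle-1\rangle$, and $KA$ is irreducible on $V$.*

*Proof.* **Case I: $A$ centralizes every characteristic abelian subgroup of $R$.**

By Lemma 2.2 and Corollary 4.3, $R$ is extraspecial, with $Z(R)=C_R(A)=\langle-1\rangle$. For $A_0\in\mathcal A$, the images of the groups $K(A_0)$ in $R/Z(R)$ are irreducible $A$-modules of order $4$. They have distinct kernels, and they generate $R/Z(R)$. So $|R|=2^{1+2s}$ with $s=|\mathcal A|$.

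Now $2^s$ divides $2n$, and $s\ge n-1$ by (3). Since $n\geq 3$, this forces $n=4$ and $s=3$.

Write $\mathcal A=\{A_1,A_2,A_3\}$ and $K_i=K(A_i)\cong \mathrm Q_8$. For $i\ne j$ we have $K_i\le C_R(A_i)$ and $K_j\le[R,A_i]$. These two subgroups of the extraspecial group $R$ commute, by the three subgroups lemma. Choose a basis $a_1,a_2,a_3$ of $A$ with $a_i\in A_j$ for $j\ne i$. Then $RA$ is the central product of the groups $K_i\langle a_i\rangle\cong\mathrm{SL}_2(3)$. The group $R\cong2^{1+6}_-$ is absolutely irreducible on $V$.

The $3'$-group $C_K(A)$ normalizes each $K_i$ and centralizes $a_i$. A subgroup of order $3$ in $\mathrm{Aut}(\mathrm Q_8)\cong\mathrm{Sym}(4)$ is self-centralizing, so $C_K(A)$ centralizes $R$. Thus $C_K(A)=\langle-1\rangle$ and $K=R$. This gives (i), together with the final assertions in that case.

**Case II: $[N,A]\ne1$ for some characteristic abelian subgroup $N$ of $R$.**

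Replacing $N$ by $\Omega_1(N)$, we may assume that $N$ is elementary abelian. For some $A_0\in\mathcal A$ we have
$$1\ne[C_N(A_0),A]\le K_0:=K(A_0).$$
So $K_0$ contains a four-group lying in $N$. By Lemma 4.4, $n=3$, $K_0\cong2^2$, $K_0\le N$, and a generator of $A_0$ has three blocks of size $2$.

We have $C_V(K_0)=0$, and $A$ permutes the three nontrivial characters of $K_0$ transitively. So $K_0$ has three common eigenspaces $V_1,V_2,V_3$, each of dimension $2$. The common eigenspaces of $N$ are mutually orthogonal and hence nondegenerate. They must therefore be the $V_i$.

As $N\trianglelefteq KA$, the group $KA$ permutes the $V_i$. The image of $K$ in $\mathrm{Sym}(3)$ is a $3'$-group normalized by a $3$-cycle, so it is trivial. Hence $K\le\hat K$.

By (3), there is $A_1\in\mathcal A$ with $A_1\ne A_0$. It permutes the $V_i$ transitively, so its generators have blocks of size $3$. Thus $K_1=K(A_1)\cong \mathrm Q_8$, and its involution is $-1$ by Corollary 4.3. Therefore
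$$Z(\hat K)=K_0\times\langle-1\rangle<K .$$
The group $A_0$ acts nontrivially on each $V_i$. So we may identify $\hat K/Z(\hat K)$ with $\mathbb F_4^3$ in such a way that $A_0$ acts by the nonzero scalars. Then $K/Z(\hat K)$ is a nonzero subspace, which gives (ii).

Suppose now that $|K|=2^5$. Then $K=K_1\times K_0$ and
$$KA=K_1A_0\times K_0A_1\cong\mathrm{SL}_2(3)\times\mathrm{Alt}(4).$$
In particular, $K=[K,A]$ and $\Phi(K)=\langle-1\rangle$. The $V_i$ are pairwise nonisomorphic irreducible $K$-modules, so $KA$ is irreducible on $V$.

The group $\bar H$ normalizes $\Omega_1(K)=Z(\hat K)$, so it permutes the $V_i$. Let $M$ be the kernel of this action. We have $\bar H\cap\hat K=K$, because this intersection is a normal $2$-subgroup of $\bar H$ containing $K$. So $M/K$ acts faithfully on $\mathbb F_4^3$ by diagonal matrices.

This action fixes the $1$-space $K/Z(\hat K)$. Being $A$-invariant, that space is spanned by a vector with all coordinates nonzero. Hence $M/K$ consists of scalars, and $M=KA_0$. Therefore $|\bar H:KA|\le2$. ∎

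## 5. Proof of Theorem A

The assertions about weak closure, $p$, $n$ and the exponent of $Q$ follow from Proposition 3.1, Corollary 4.3, Lemma 4.4 and Proposition 4.5. Since $K$ is a $2$-group, (H2) gives $K=O_2(\bar H)=F^*(\bar H)$.

Let $n=3$. If $|K|$ is $2^9$ or $2^7$, then Proposition 4.5 and Theorem PSS give case 1 or 2. If $|K|=2^5$, case 3 holds.

Let $n=4$. By [KL, Proposition 4.6.9], $N_{\mathrm{Sp}_8(3)}(K)/K\cong\Omega_6^-(2)$. So $J=\bar H/K$ is a subgroup of $\Omega_6^-(2)\cong\mathrm{PSp}_4(3)$ containing $A^*=KA/K\cong3^3$. We use two facts about $\mathrm{PSp}_4(3)$ [At]:

* A Sylow $3$-subgroup is $3\wr3$, which has a unique elementary abelian subgroup of order $27$.
* The maximal subgroups of order divisible by $27$ are the parabolic subgroups $3^3{:}\mathrm{Sym}(4)$ and $3^{1+2}_+{:}\mathrm{SL}_2(3)$.

In particular, the normalizer of $A^*$ is $3^3{:}\mathrm{Sym}(4)$. So if $A^*\trianglelefteq J$, case 5 holds.

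Suppose that $A^*$ is not normal in $J$ and that $J\ne\Omega_6^-(2)$. Then $J$ lies in a parabolic subgroup $P\cong3^{1+2}_+{:}\mathrm{SL}_2(3)$, and $J$ has no normal Sylow $3$-subgroup. Every proper subgroup of $\mathrm{SL}_2(3)$ has a normal Sylow $3$-subgroup, so $JO_3(P)=P$. Now $J$ is irreducible on $O_3(P)/Z(O_3(P))$, and $|A^*\cap O_3(P)|=9$. It follows that $J=P$.

Thus, if $A^*$ is not normal in $J$, Theorem PS applies and gives case 4.

It remains to show that $G$ is almost simple in cases 3 and 5. All subgroups of order $3$ in $YZ$ lie in $\mathcal Z$, and $O_{3'}(H)=1$. By coprime action, $O_{3'}(G)=1$.

Let $N$ be a minimal normal subgroup of $G$. Then $1\ne N\cap S\trianglelefteq S$, so $Z\le N$. Hence $N$ is the unique minimal normal subgroup, and $Y\le N$. Since $\bar H$ is irreducible on $V$, we get $Q\le N$. So $N$ is a direct product of isomorphic nonabelian simple groups. As $Z(N\cap S)\le C_G(Q)=Z$, there is only one factor. Thus $G$ is almost simple. ∎

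## 6. Proof of Theorem B

Assume case 3 or 5. Put $N=F^*(G)$ and $H_0=C_N(Z)$. By Section 5, $N$ contains $Q$, and hence $Q_Y$. So the normal subgroup $H_0/Q$ of $\bar H$ contains $A$ and $K=[K,A]$. We record the following facts.

* $H_0$ is soluble, $F^*(H_0)=Q$, and $H_0$ is irreducible on $V$.
* $Z$ is the centre of a Sylow $3$-subgroup of $N$.
* In case 3, $|N|_3=3^9$. In case 5, $|N|_3\in\{3^{12},3^{13}\}$.

We now run through the finite simple groups.

**Alternating groups.** Suppose that $N=\mathrm{Alt}(m)$ and that a generator of $Z$ is a product of $k$ disjoint $3$-cycles. Then $H_0$ has a normal elementary abelian subgroup of order $3^k$ containing $Z$. Irreducibility forces $k=1$. But then $H_0=Z\times\mathrm{Alt}(m-3)$, contrary to $Z=Q'$.

**Sporadic groups.** By the value of $|N|_3$, the only candidates are $\mathrm{Co}_1$ and $\mathrm{Fi}_{22}$ in case 3, and $\mathrm{Fi}_{23}$ and $\mathbb B$ in case 5. The centralizers of their $3$-central elements are given in [At] and [GLS, Tables 5.3].

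* In $\mathrm{Co}_1$ and $\mathbb B$ the centralizer is insoluble.
* In $\mathrm{Fi}_{22}$ it has order $2^7\cdot3^9$, whereas $|H_0|_2\le2^6$ in case 3.
* In $\mathrm{Fi}_{23}$ its quotient by $O_{3,2}$ is $3^{1+2}_+{:}\mathrm{SL}_2(3)$. This has no normal elementary abelian subgroup of order $27$, contrary to case 5.

**Lie type in characteristic $r\ne3$.** We use the description of centralizers of semisimple elements in [GLS, Theorem 4.2.2]. It shows that $H_0$ has a normal subgroup $LT$ of $3$-power index. Here $L$ is a possibly trivial central product of groups of Lie type in characteristic $r$, and $T$ is an abelian group normalizing each factor.

Since $V=[V,K]$, we have $Q\le O^3(H_0)\le LT$. As $Q$ is nonabelian, $L\ne1$. Let $L_1$ be a factor of $L$. It is soluble, so it is one of
$$\mathrm{SL}_2(2),\quad \mathrm{SU}_3(2),\quad \mathrm{PSU}_3(2),\quad {}^2B_2(2).$$
It is normalized by $Q$ and subnormal in $H$. Hence $F^*(L_1)=L_1\cap Q$ is a nontrivial normal subgroup of $Q$, and so $Z\le Z(L_1)$. This forces $L_1\cong\mathrm{SU}_3(2)\cong3^{1+2}_+{:}\mathrm Q_8$.

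The image $\bar L_1\cong \mathrm Q_8$ is subnormal in $\bar H$, so it lies in $K$. Its involution lies in $\Phi(K)=\langle-1\rangle$, so $[V,L_1]=V$. But $[Q,L_1]\le Q\cap L_1$, which has order $27$. This is a contradiction.

**Lie type in characteristic $3$.** The centre of a Sylow $3$-subgroup has order $3$. This excludes the simple Ree groups, and shows that $N$ is defined over $\mathbb F_3$ with $Z$ a long root subgroup [GLS, §3.3]. The parabolic subgroup $N_N(Z)$ is soluble, so every Lie type factor of its Levi subgroup is of type $A_1(3)$.

The Levi subgroup is obtained by deleting from the Dynkin diagram the nodes adjacent to the extending node. This leaves only
$$\mathrm L_3(3),\ \mathrm U_3(3),\ \mathrm L_4(3),\ \mathrm U_4(3),\ \mathrm{PSp}_4(3),\ G_2(3),\ \Omega_7(3),\ \mathrm P\Omega_8^+(3).$$
The first six have Sylow $3$-subgroups of order at most $3^6$. The last two have Sylow $3$-subgroups of orders $3^9$ and $3^{12}$. So $N\cong\Omega_7(3)$ in case 3, and $N\cong\mathrm P\Omega_8^+(3)$ in case 5. ∎

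## References

Theorem and lemma numbers for [PSS] and [PS] refer to the arXiv versions.

* [A1] M. Aschbacher, *Finite Group Theory*, 2nd ed., Cambridge University Press, 2000.
* [A2] M. Aschbacher, On finite groups in which the generalized Fitting group of the centralizer of some involution is extraspecial, *Illinois J. Math.* 21 (1977).
* [At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
* [Ga] P. Gautam, Fusion systems on Sylow 3-subgroups of Fischer and Monster sporadic groups – I, arXiv:2604.24676 (2026).
* [Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.
* [GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, American Mathematical Society, 1998.
* [KL] P. Kleidman and M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.
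* [KS] H. Kurzweil and B. Stellmacher, *The Theory of Finite Groups*, Springer, 2004.
* [PPSS] C. Parker, G. Pientka, A. Seidel and G. Stroth, Finite groups which are almost groups of Lie type in characteristic $p$, *Mem. Amer. Math. Soc.* 292 (2023), no. 1452.
* [PSS] C. Parker, M. R. Salarian and G. Stroth, A characterisation of almost simple groups with socle ${}^2E_6(2)$ or $\mathrm M(22)$, *Forum Math.* 27 (2015), 2853–2899; arXiv:1108.1894.
* [PS] C. Parker and G. Stroth, An identification theorem for the sporadic simple groups $\mathrm F_2$ and $\mathrm M(23)$, *J. Group Theory* 16 (2013); arXiv:1201.3229.
* [T] F. G. Timmesfeld, Finite simple groups in which the generalized Fitting group of the centralizer of some involution is extraspecial, *Ann. of Math.* 107 (1978).
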